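\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Fourier series on unions of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How much of the theory of Fourier series survives when the circle $\T=\R/\Z$ is replaced by a bounded set $S\subset\R$? If $S$ is a finite union of intervals then the $L^2$ theory does. Kozma and Nitzan \cite{KN15} proved that $L^2(S)$ has a Riesz basis of exponentials, and that for $S\subset[0,1]$ the frequencies can be taken to be integers. But there is more to Fourier series than $L^2$. They converge in $L^p$ and almost everywhere, and they can be summed for every integrable function. The definition of a Riesz basis promises none of this.

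Write $e_\lambda(x)=e(\lambda x)=e^{2\pi i\lambda x}$. Let us call a real sequence $\Lambda=\{\lambda_n\}_{n\in\Z}$ \emph{$p$-trigonometric on $S$} if the map $e_n\mapsto e_{\lambda_n}$ extends to an isomorphism of $L^p(\T)$ onto $L^p(S)$, weak-$*$ continuous if $p=\infty$. For $p=2$ this says exactly that $\{e_{\lambda_n}\}$ is a Riesz basis. For $p\ne2$ it is the natural substitute, since exponentials never form an unconditional basis there \cite{LT}. Our main result is that one sequence can serve all exponents.

\begin{theorem}\label{thm:real}
Let $S$ be a finite union of bounded intervals. Then there is an increasing real sequence $\Lambda$ which is $p$-trigonometric on $S$ for every $0<p\le\infty$. Moreover, $\Lambda$ is the zero set of a trigonometric polynomial all of whose complex zeros are real and simple.
\end{theorem}

Such zero sets are precisely the \emph{Fourier quasicrystals} with unit masses \cite{KS,OU}. In particular, the distribution $\sum_{\lambda\in\Lambda}e_\lambda$ is a measure with discrete support, as in the Poisson formula.

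\begin{corollary}
With this $\Lambda$, every $f\in L^1(S)$ has an expansion $\sum c_ne_{\lambda_n}$ whose Fej\'er means converge to $f$ in norm and almost everywhere. For $1<p<\infty$ the system is a Schauder basis of $L^p(S)$, and the symmetric partial sums of every $f\in L^p(S)$ converge almost everywhere.
\end{corollary}

With integer frequencies the open range of exponents can be kept, but usually not the endpoint.

\begin{theorem}\label{thm:int}
Let $S\subset[0,1]$ be a finite union of intervals.
\begin{enumerate}
\item[(a)] There is an increasing sequence of integers which is $p$-trigonometric on $S$ for every $1<p<\infty$.
\item[(b)] There is a sequence of integers which is $1$-trigonometric on $S$ if and only if, for some $N$, the number of points of $S$ in $t+\frac1N\Z$ is the same for almost all $t$. In particular there is none if $|S|$ is irrational.
\end{enumerate}
\end{theorem}

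The proof of Theorem \ref{thm:real} uses only one property of the finite set $\partial S$. Recall that a compact set $K$ is a \emph{Dirichlet set} if $\max_{x\in K}\dist(\xi x,\Z)\to0$ along some sequence $\xi\to\infty$. Finite sets are Dirichlet. So is the Cantor set of all sums $\sum\epsilon_k2^{-k^2}$ with $\epsilon_k\in\{0,1\}$, and so are some sets of Hausdorff dimension one. For such boundaries we can say exactly when the theorem holds.

\begin{theorem}\label{thm:dir}
Let $S$ be a bounded set of positive measure whose boundary is a Dirichlet set. The following are equivalent.
\begin{enumerate}
\item[(i)] $S$ can be cut into finitely many pieces, with boundaries in a common Dirichlet set, which can be translated so as to partition an interval up to measure zero.
\item[(ii)] Some real sequence is $p$-trigonometric on $S$ for every $0<p\le\infty$.
\item[(iii)] $L^2(S)$ has a Riesz basis $\{e_\lambda\}_{\lambda\in\Lambda}$ where $\Lambda$ is a Fourier quasicrystal.
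\item[(iv)] $L^2(S)$ has a Riesz basis $\{e_\lambda\}_{\lambda\in\Lambda}$ such that $\sum e_\lambda$ is a locally finite measure.
\end{enumerate}
\end{theorem}

For example, divide the gaps of the Cantor set above into finitely many families, and translate each family by its own amount, without overlaps. The resulting set satisfies (i). On the other hand, Lee \cite{Lee} showed that $\bigcup_j[t_{2j+1},t_{2j})$ has no Riesz basis of exponentials whenever $t_j\downarrow0$, and for $t_j=2^{-j^2}$ the boundary is Dirichlet. Theorem \ref{thm:dir} is not a description of all sets with a Riesz basis: it assumes a Dirichlet boundary, and we do not know whether the condition on $\sum e_\lambda$ in (iv) can be dropped.

Before \cite{KN15}, Riesz bases were known for intervals with integer endpoints \cite{BK}, for two intervals \cite{Seip}, and under arithmetic conditions on the lengths \cite{KL,Lev}. They have since been constructed for unions of boxes \cite{KN16}, multi-tiles \cite{GL14,Kol}, bounded remainder sets \cite{GL18} and zonotopes \cite{DL}, and with prescribed behaviour on subunions \cite{CL,PRW}. Chen and Zheng \cite{CZ} treat infinite unions of intervals whose endpoints accumulate only at points of one arithmetic progression. The first set with no Riesz basis of exponentials appeared in \cite{KNO}, and balls and triangles followed \cite{OC,Wan}. All of these results concern $L^2$. Equivalence to the trigonometric system in $L^p$ was studied on a single interval by Sedletskii \cite{Sed}, using Fourier multipliers. We know of no earlier result of this kind for a general finite union.

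Where is the difficulty? A periodic set of frequencies reduces the problem to finite matrices, one for each coset of a lattice. Usually these matrices are not square. In \cite{KN15} the discrepancy is absorbed by frequencies obtained from rounding, and rounding brings in the Hilbert transform, which is unbounded on $L^1$. We keep the periodic set and move all of its points by a small quasi-periodic amount. To first order, this connects the kernel at one coset to the cokernel at another. Our basic lemma (\S\ref{sec:basic}) says that the connections can be chosen so that the kernels and cokernels cancel exactly.

The idea of folding $S$ at a fine scale comes from \cite{KN15}, and Theorem \ref{thm:int}(a) follows the induction of that paper. The proof of Theorem \ref{thm:real} does not use its results.

\section{Preliminaries}

\subsection{Sums of translations}
A \emph{field} $E$ is a measurable assignment of a subspace $E(t)\subset\CC^a$ to each $t\in\R$, which takes finitely many values and is $\{0\}$ for large $|t|$. A \emph{section} is a measurable function with $f(t)\in E(t)$. We write $P_E$ for the pointwise orthogonal projection onto $E$.

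An operator from sections of $E$ to sections of $F$ is \emph{of class $\W$} if
\begin{equation}\label{eq:W}
Af(t)=\sum_{\tau\in G}a_\tau(t)f(t+\tau),\qquad
\|A\|:=\sum_{\tau\in G}e^{c\,\ell(\tau)}\|a_\tau\|_\infty<\infty .
\end{equation}
Here $a_\tau(t)$ maps $E(t+\tau)$ to $F(t)$, $G\subset\R$ is a group with a finite set of generators, $\ell$ is the word length, and $c>0$. For fixed generators and $c$, the norm is complete and submultiplicative. Adding generators or decreasing $c$ does not increase it, so any finite number of these operators can be handled with one norm.

In \S\S\ref{sec:prelim-stab}--\ref{sec:finite}, an operator on sections is called \emph{invertible} if it has an inverse of class $\W$. Since $G$ has polynomial growth, $\sum\|a_\tau\|_\infty^p<\infty$ for every $p>0$. Hence an invertible operator is an isomorphism in $L^p$ for all $0<p\le\infty$, and it is weak-$*$ continuous on $L^\infty$.

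We identify functions on $\T$ with functions on $[-\frac12,\frac12)$. Rotations, and periodic extension to a bounded set, are then finite sums of the form \eqref{eq:W}.

\subsection{Stability}\label{sec:prelim-stab}
The following lemma takes the place of the Paley--Wiener theorem.

\begin{lemma}\label{lem:pert}
Let $A$ be multiplication by maps $A(t):E(t)\to F(t)$ which take finitely many values. Put $E'(t)=\ker A(t)$ and $F'(t)=F(t)\ominus\ran A(t)$. Let $B\in\W$ be such that $P_{F'}B|_{E'}$ is invertible. If $A_\eps=A+\eps B+O(\eps^2)$ in a fixed norm \eqref{eq:W}, then $A_\eps$ is invertible for all small $\eps>0$.
\end{lemma}

\begin{proof}
Write $A_\eps$ as a block matrix from $(E\ominus E')\oplus E'$ to $(F\ominus F')\oplus F'$, and divide the second row by $\eps$. As $\eps\to0$ the result converges in norm to a triangular matrix. Its diagonal entries, $A|_{E\ominus E'}$ and $P_{F'}B|_{E'}$, are invertible. Now use the Neumann series.
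\end{proof}

\subsection{Dirichlet sets}
Dirichlet sets have measure zero, directly from the definition, and their compact subsets are Dirichlet.

\begin{lemma}\label{lem:dir}
Let $K$ be Dirichlet, let $D\subset\R$ be finite and let $\tau\ne0$. Then $K\cup D\cup(K+D)$ is Dirichlet. Further, there are arbitrarily small $\delta>0$ such that $\tau\in\delta\Z$ and $K\cup D\subset\delta\Z+[-\frac\delta{10},\frac\delta{10}]$.
\end{lemma}

\begin{proof}
Take $\xi_k$ as in the definition. Pass to a subsequence so that $\xi_{k+1}-\xi_k\to\infty$ and $\xi_kx$ converges modulo $1$ for each $x\in D\cup\{\tau\}$. The differences $\xi_{k+1}-\xi_k$ then work for $K$, $D$, $K+D$ and $\tau$ together. Changing them by $o(1)$ makes their products with $\tau$ integers. Take $\delta$ to be their reciprocals.
\end{proof}

We say that a function $\psi$ has \emph{length at most $m$} if, almost everywhere,
\begin{equation}\label{eq:length}
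\psi(t)=\sum_{j=1}^m\big(g_j(t+\tau_j)-g_j(t)\big),
\end{equation}
where the $g_j$ are bounded, compactly supported, and locally constant outside a common Dirichlet set $K$. The \emph{folding} of $\psi$ is the function $\psi_\delta$ which equals $\sum_l\psi(t+l\delta)$ on $[-\frac\delta2,\frac\delta2)$ and vanishes elsewhere.

\begin{lemma}\label{lem:fold}
Suppose \eqref{eq:length} holds with $\tau_m\ne0$. Then there are arbitrarily small $\delta$ with $\tau_m\in\delta\Z$ such that $\psi_\delta$ vanishes a.e.\ outside $[-\frac\delta5,\frac\delta5]$ and has length at most $m-1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dir} with $D=\{\tau_1,\dots,\tau_m\}$ and $\tau=\tau_m$. The periodic function $\sum_lg_j(t+l\delta)$ is constant on $(\frac\delta{10},\frac{9\delta}{10})$. Subtract this constant, and let $g_j'$ be the result multiplied by $\1_{[-\delta/10,\delta/10]}$. Let $\tau_j'\in[-\frac\delta{10},\frac\delta{10}]$ be the residue of $\tau_j$ modulo $\delta$. Then
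\[
\psi_\delta(t)=\sum_j\big(g_j'(t+\tau_j')-g_j'(t)\big),
\]
and the last term vanishes because $\tau_m'=0$. The $g'_j$ are locally constant outside finitely many translates of $K\cup\{0\}$, which form a Dirichlet set.
\end{proof}

\subsection{Conventions}
A trigonometric polynomial is a finite sum $H(\lambda)=\sum M_\sigma e(\sigma\lambda)$ with arbitrary real $\sigma$, called its frequencies. We put $H(D)f(t)=\sum M_\sigma f(t+\sigma)$. The Fourier transform is $\widehat f(\lambda)=\int f\,\overline{e_\lambda}$, and $\{x\}$ is the fractional part of $x$. Constants $C$ may change from line to line. Fields may be modified on sets of measure zero.

\section{The basic lemma}\label{sec:basic}

Let $E(t)\subset\CC^a$ and $F(t)\subset\CC^b$ be fields, and let $\M$ be a \emph{real} linear space of complex $b\times a$ matrices. An \emph{$\M$-symbol} is a finite sum $\sum\varphi_r(\lambda)M_r$, where $M_r\in\M$ and the $\varphi_r$ are real trigonometric polynomials. Deleting the frequencies outside a symmetric interval leaves an $\M$-symbol.

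We say that $\M$ \emph{connects} $E$ to $F$ if for all $t,t'$ and all nonzero $u\in E(t)$, $v\in F(t')$ there is an $M\in\M$ with $\langle Mu,v\rangle\ne0$. This is the condition called $1$-genericity in \cite{Eis}.

\begin{lemma}\label{lem:basic}
Assume that $\M$ connects $E$ to $F$ and that $\psi=\dim E-\dim F$ has finite length. Then there is an $\M$-symbol $H$ such that $P_FH(D)|_E$ is invertible.
\end{lemma}

\begin{proof}
We first note that some $M\in\M$ makes $P_{F(t)}M|_{E(t)}$ of full rank for all $t$. Fix $t$, and take $M$ for which the rank is largest. If it is not full, pick nonzero $u$ in the kernel and $v\in F(t)$ orthogonal to the range, and pick $M'\in\M$ with $\langle M'u,v\rangle\ne0$. Then $M+\eps M'$ gives a larger rank for small $\eps$, a contradiction. So full rank holds outside the zero set of a nonzero polynomial on $\M$. There are only finitely many pairs $(E(t),F(t))$, and the assertion follows.

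We now use induction on the number $m$ of terms in \eqref{eq:length}. If $m=0$, the dimensions agree and the constant symbol $M$ will do. Otherwise we may assume $\tau_m\ne0$. Take $\delta$ from Lemma \ref{lem:fold}.

\medskip\noindent\textbf{Folding.}
Choose $R$ so that the fields vanish outside $(-R\delta,R\delta)$. For $t\in[-\frac\delta2,\frac\delta2)$ put
\[
\widetilde E(t)=\bigoplus_{|l|\le R}E(t+l\delta),\qquad
\widetilde F(t)=\bigoplus_{|l|\le R}F(t+l\delta).
\]
We identify sections of $E$ with sections of $\widetilde E$, and likewise for $F$. These identifications are invertible operators.

Let $\widetilde\M$ be the real space of block matrices $\widetilde M=(M_{l'-l})_{|l|,|l'|\le R}$, with row index $l$, for which
\[
H_{\widetilde M}(\lambda)=\sum_{|j|\le2R}M_je(j\delta\lambda)
\]
is an $\M$-symbol. Under our identifications, $P_FH_{\widetilde M}(D)|_E$ is multiplication by $P_{\widetilde F(t)}\widetilde M|_{\widetilde E(t)}$.

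We claim that $\widetilde\M$ connects $\widetilde E$ to $\widetilde F$. Let $u=(u_l)\in\widetilde E(t)$ and $v=(v_l)\in\widetilde F(t')$ be nonzero. Let $l_0$ be the largest index with $u_{l_0}\ne0$, let $l_1$ be the smallest with $v_{l_1}\ne0$, and put $d=l_0-l_1$. Choose $M\in\M$ with $\alpha=\langle Mu_{l_0},v_{l_1}\rangle\ne0$. The pair $(l_1,l_0)$ is the only one on the diagonal $l'-l=d$ with both $v_l$ and $u_{l'}$ nonzero.

If $d=0$, the block diagonal matrix with entries $M$ gives $\langle\widetilde Mu,v\rangle=\alpha$. If $d\ne0$, take $M_d=zM$, $M_{-d}=\bar zM$ and all other blocks zero. This gives $\langle\widetilde Mu,v\rangle=z\alpha+\bar z\beta$ with $\beta$ independent of $z$, which cannot vanish for both $z=1$ and $z=i$. The claim is proved.

\medskip\noindent\textbf{Cancelling.}
By the first paragraph there is an $\widetilde M\in\widetilde\M$ such that $A(t)=P_{\widetilde F(t)}\widetilde M|_{\widetilde E(t)}$ always has full rank. Define $E'$ and $F'$ as in Lemma \ref{lem:pert}. At each $t$ at most one of them is nonzero, and $\dim E'-\dim F'=\psi_\delta$. So both vanish outside $[-\frac\delta5,\frac\delta5]$.

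As $\widetilde\M$ connects $E'$ to $F'$, the induction hypothesis gives an $\widetilde\M$-symbol $\widetilde H=\sum\varphi_r\widetilde M_r$ with $P_{F'}\widetilde H(D)|_{E'}$ invertible. Frequencies outside $[-\frac{2\delta}5,\frac{2\delta}5]$ do not contribute to this operator, so we delete them. Consider the $\M$-symbol $H_1=\sum\varphi_rH_{\widetilde M_r}$. We have
\begin{equation}\label{eq:nowrap}
P_{F'}H_1(D)|_{E'}=P_{F'}\widetilde H(D)|_{E'}.
\end{equation}
Indeed, a section $(f_l)$ of $E'$ corresponds to a function $f$ supported on $\delta\Z+[-\frac\delta5,\frac\delta5]$. If $|t|\le\frac\delta5$ and $|\sigma|\le\frac{2\delta}5$, then $t+\sigma$ can lie in this set only by lying in $[-\frac\delta5,\frac\delta5]$. Hence $f(t+\sigma+l\delta)=f_l(t+\sigma)$, which gives \eqref{eq:nowrap}. By Lemma \ref{lem:pert}, the symbol $H=H_{\widetilde M}+\eps H_1$ works for small $\eps$.
\end{proof}

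\section{Finite unions of intervals}\label{sec:finite}

\subsection{Auxiliary results}
The first lemma chooses the periodic set from which we start.

\begin{lemma}\label{lem:generic}
Let $I\subset\Z$ be finite and let $N\ge1$. There are $0<\theta_1<\dots<\theta_N<1$ with the following property. For every $X\subset I$ and all $m_1,\dots,m_N\in\{0,1,2\}$, the matrix with entries $k^ie(\theta_jk)$, whose rows are indexed by the pairs $(j,i)$ with $0\le i<m_j$ and whose columns are indexed by $k\in X$, has full rank.
\end{lemma}

\begin{proof}
By analyticity it suffices to find one suitable $\theta\in\R^N$ for each choice of $X$ and $(m_j)$. The kernel of the matrix consists of the trigonometric polynomials with frequencies in $X$ which vanish to order $m_j$ at each $\theta_j$. Choose the points one at a time, and let $V$ be the space satisfying the conditions imposed so far. A generic next point lowers its dimension by $\min(m_j,\dim V)$. This is because a nonzero element of $V$ does not vanish identically, and neither does the Wronskian of two independent elements.
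\end{proof}

The second lemma produces the perturbation. Real-rooted perturbations of the sine are also the source of the quasicrystals in \cite{OU}.

\begin{lemma}\label{lem:zeros}
Let $h$ be a real trigonometric polynomial and let $\theta\in\R$. For small $\eps>0$ there is a trigonometric polynomial whose zeros are real and simple, and are the numbers $n+\theta+\rho(n)$, $n\in\Z$. Here $U_\eps e_n=\rho(n)e_n$ for an operator $U_\eps\in\W$ on $\T$ such that
\[
U_\eps=\eps\,h(D+\theta)+O(\eps^2)
\]
in a fixed norm \eqref{eq:W}.
\end{lemma}

\begin{proof}
By translation we may assume $\theta=0$. On the integers, $h$ is a real combination of $\cos2\pi\sigma n$ and $\sin2\pi\sigma n$ with $0\le\sigma\le\frac12$. Replacing $\sigma$ by $\sigma-\frac12$ gives a real trigonometric polynomial $q=\sum_{|\omega|\le1/2}b_\omega e_\omega$ with $q(n)=(-1)^nh(n)$.

Consider $\sin\pi z-\eps\pi q(z)$. Outside the discs $|z-n|<\frac14$ we have $|q(z)|\le C|\sin\pi z|$. By Rouch\'e's theorem, for small $\eps$ there is exactly one zero $n+\rho(n)$ in each disc and none elsewhere. The zeros are real by symmetry. The number $\rho=\rho(n)$ is determined by the equation
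\[
\sin\pi\rho=\eps\pi\sum_\omega b_\omega\,e\big((\omega+\tfrac12)n\big)\,e(\omega\rho).
\]
Let $R_\omega$ be the rotation $g\mapsto g(\cdot+\omega+\frac12)$ of $\T$. In the commutative Banach algebra which these rotations generate under a norm \eqref{eq:W}, the map
\[
U\mapsto U-\pi^{-1}\sin\pi U+\eps\sum_\omega b_\omega R_\omega\,e(\omega U)
\]
is a contraction of a ball of radius $C\eps$. Its fixed point is
\[
U_\eps=\eps\sum_\omega b_\omega R_\omega+O(\eps^2)=\eps h(D)+O(\eps^2).
\]
Each $e_n$ is an eigenfunction of $U_\eps$. The eigenvalue is $O(\eps)$ and solves the scalar equation, so it equals $\rho(n)$.
\end{proof}

\subsection{Proof of the main result}
We prove the conclusion of Theorem \ref{thm:real} for every $S$ satisfying condition (i) of Theorem \ref{thm:dir}. This includes finite unions of intervals. It also proves that (i) implies (ii) and (iii).

\begin{proof}
Let $S_j$ be the pieces, with $S_j-\tau_j$ partitioning $[0,|S|]$. Then $\psi=\1_S-\1_{[0,|S|]}$ has the form \eqref{eq:length} with $g_j=-\1_{S_j}$. Append a term with $g=0$ and $\tau=|S|$, and apply Lemma \ref{lem:fold}. We get arbitrarily small $\delta$ for which $N=|S|/\delta$ is an integer.

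Let $\Phi(t)$ be the number of points of $S$ in $t+\delta\Z$. Since $\partial S$ has measure zero, $\delta\Phi\to|S|$ uniformly as $\delta\to0$. Fix a small $\delta$ and rescale so that $\delta=1$. We now have $|S|=N$ and
\begin{equation}\label{eq:Phi}
\tfrac12N\le\Phi\le\tfrac32N.
\end{equation}
Moreover, $(\Phi-N)\1_{[-1/2,1/2)}$ has finite length and vanishes a.e.\ outside $[-\frac15,\frac15]$.

\medskip\noindent\textbf{The periodic system.}
For $t\in[-\frac12,\frac12)$ let $X_t=\{k\in\Z:t+k\in S\}$. All these sets lie in one finite set $I$. Take $\theta_j$ from Lemma \ref{lem:generic}. For an $N$-tuple $g=(g_j)$ of $1$-periodic functions put $G_j=e_{\theta_j}g_j$, and let
\[
T_0g(x)=\sum_jG_j(x),\qquad x\in S.
\]
We use as coordinates for $g$ the vector $w(t)=(G_j(t))_j$, where $t\in[-\frac12,\frac12)$. A function $f$ on $S$ is described by $(f(t+k))_{k\in X_t}$. In these coordinates $T_0$ is multiplication by the matrix
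\[
A(t)=\big(e(\theta_jk)\big)_{k\in X_t,\ j\le N},
\]
which has full rank. Let $E(t)\subset\CC^N$ be its kernel, and let $F(t)\subset\CC^{X_t}\subset\CC^I$ be the orthogonal complement of its range. Then $\dim E-\dim F=N-\Phi$ on $[-\frac12,\frac12)$, and both fields vanish outside $[-\frac15,\frac15]$.

Let $\M$ be the real span of the matrices $M_1,\dots,M_N$ given by
\[
M_jw=\big(2\pi i\,k\,e(\theta_jk)\,w_j\big)_{k\in I}.
\]
We check that $\M$ connects $E$ to $F$. Take nonzero $w\in E(t)$ and $v\in F(t')$. By Lemma \ref{lem:generic}, any $\Phi(t)$ or fewer columns of $A(t)$ are independent, so $w$ has more than $\Phi(t)\ge N/2$ nonzero entries. Next, $\sum_ke(\theta_jk)\overline{v_k}=0$ for all $j$. Let $Z$ be the set of $j$ for which also $\sum_kk\,e(\theta_jk)\overline{v_k}=0$. Since $v\ne0$, Lemma \ref{lem:generic} gives $N+|Z|<\Phi(t')$, so $|Z|<N/2$ by \eqref{eq:Phi}. Hence there is a $j\notin Z$ with $w_j\ne0$, and then $\langle M_jw,v\rangle\ne0$.

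Lemma \ref{lem:basic} now gives real trigonometric polynomials $h_j$ such that $P_FH(D)|_E$ is invertible for $H=\sum h_jM_j$. As before, we may assume that their frequencies lie in $[-\frac25,\frac25]$.

\medskip\noindent\textbf{The perturbed system.}
Apply Lemma \ref{lem:zeros} to each pair $h_j,\theta_j$, obtaining $\rho_j(n)$ and $U_{j,\eps}$. Define
\[
T_\eps g(x)=\sum_{j=1}^Ne(\theta_jx)\sum_{r=0}^\infty\frac{(2\pi ix)^r}{r!}\,(U_{j,\eps}^rg_j)(x),\qquad x\in S.
\]
This operator is of class $\W$. It takes the tuple with $e_n$ in the $j$th place and zeros elsewhere to the exponential with frequency
\[
\lambda_{Nn+j}:=n+\theta_j+\rho_j(n).
\]
Further, $T_\eps=T_0+\eps T_1+O(\eps^2)$, where
\[
T_1g(t+k)=2\pi i\,(t+k)\sum_je(\theta_jk)\,\big(h_j(D)G_j\big)(t).
\]
The part with the factor $t$ lies in the range of $A(t)$, so $P_F$ annihilates it. If $w$ is a section of $E$ and $|t|\le\frac15$, then $h_j(D)G_j(t)=h_j(D)w_j(t)$, by the argument used for \eqref{eq:nowrap}. Thus $P_FT_1|_E=P_FH(D)|_E$. By Lemma \ref{lem:pert}, $T_\eps$ is invertible for small $\eps$.

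Finally, every function $g$ on $\T$ can be written uniquely as $\sum_{j=1}^Ne(jx)g_j(Nx)$, where
\[
g_j(Nx)=\frac1N\sum_{l=0}^{N-1}g\Big(x+\frac lN\Big)\,e\Big(-j\Big(x+\frac lN\Big)\Big).
\]
The map $g\mapsto(g_j)$ is an isomorphism in every $L^p$. Composing it with $T_\eps$ gives an isomorphism $T:L^p(\T)\to L^p(S)$ with $Te_n=e_{\lambda_n}$. For small $\eps$ the sequence $\lambda_n$ is increasing. It is the zero set of the product of the $N$ polynomials from Lemma \ref{lem:zeros}, and these zeros are simple.
\end{proof}

\begin{proof}[Proof of the corollary]
Let $c_n$ be the Fourier coefficients of $g=T^{-1}f$. The statements about norm convergence follow from the theorems of Fej\'er and M.~Riesz.

The proof above shows that $Tg(x)=\sum_\tau a_\tau(x)\,g((x+\tau)/|S|)$, with $\sum\|a_\tau\|_\infty^{1/2}<\infty$. Let $g^*$ be the maximal Fej\'er mean of $g$ or, if $p>1$, its maximal partial sum. Then $g^*\in L^{1/2}(\T)$, by the weak-type estimate for Fej\'er means or by the Carleson--Hunt theorem. Hence $\sum\|a_\tau\|_\infty\,g^*((x+\tau)/|S|)<\infty$ almost everywhere. By dominated convergence in $\tau$, almost everywhere convergence passes from $g$ to $Tg$.
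\end{proof}

\section{Integer frequencies}\label{sec:int}

\subsection{Auxiliary results}
Call a sequence on $\Z$ a \emph{multiplier} if it is a bounded Fourier multiplier of $L^p(\T)$ for all $1<p<\infty$. Periodic sequences are multipliers. So is $\{bn+c\}$ when $c\notin\Z+b\Z$, by the theorem of M.~Riesz and de Leeuw's transference theorems \cite{dL}. If $h$ is a multiplier then so is $h(\lfloor(k-j)/N\rfloor)$, as one sees on each residue class modulo $N$.

Let $L^p_\Lambda$ consist of the functions in $L^p(\T)$ with spectrum in $\Lambda\subset\Z$. We say that $\Lambda$ is \emph{good} for $S\subset\T$ if the following two conditions hold.
\begin{enumerate}
\item[(G1)] There are a constant $\beta$ and a multiplier $h$ such that $\nu(k)=\beta k+h(k)$ is integer valued and $\nu(k)-\nu(k-1)=\1_\Lambda(k)$.
\item[(G2)] Restriction is an isomorphism of $L^p_\Lambda$ onto $L^p(S)$ for all $1<p<\infty$.
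\end{enumerate}
Rotating $S$ does not affect these conditions. The empty set is good for a null set, and $\Z$ is good for $\T$.

\begin{lemma}\label{lem:enum}
If $\Lambda$ is good for $S$ and $|S|>0$, then the increasing enumeration of $\Lambda$ is $p$-trigonometric on $S$ for all $1<p<\infty$.
\end{lemma}

\begin{proof}
By (G2) the set $\Lambda$ is infinite, so $0<\beta\le1$. Define $\lambda_n\in\Lambda$ by $\nu(\lambda_n)=n$. By (G1), $\1_\Lambda$ is a multiplier. Hence
\[
Jf(x)=\sum_{r\ge0}\frac{(2\pi ix)^r}{r!}\,\big(h(D)^r\1_\Lambda(D)f\big)(\beta x),\qquad 0\le x<1,
\]
is bounded on $L^p(\T)$ for all $1<p<\infty$, and $Je_k=\1_\Lambda(k)e_{\nu(k)}$. Its adjoint is also bounded on these spaces, takes $e_n$ to $e_{\lambda_n}$, and satisfies $JJ^*=I$. So $J^*$ is an isomorphism of $L^p(\T)$ onto $L^p_\Lambda$. Now apply (G2).
\end{proof}

The next lemma is the $L^p$ form of \cite[Lemma 2]{KN15}. Given $S\subset\T$ and $N$, let $A_j$ be the set of $s\in\T$ for which at least $j$ solutions of $Nx=s$ lie in $S$.

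\begin{lemma}\label{lem:combine}
If $\Lambda_j$ is good for $A_j$ for $j=1,\dots,N$, then $\Lambda=\bigcup_j(N\Lambda_j+j)$ is good for $S$.
\end{lemma}

\begin{proof}
For (G1) take $\nu(k)=\sum_j\nu_j(\lfloor(k-j)/N\rfloor)$. For (G2), write $f\in L^p_\Lambda$ as $\sum e(jx)f_j(Nx)$ with $f_j\in L^p_{\Lambda_j}$. This identifies $L^p_\Lambda$ with $\bigoplus L^p_{\Lambda_j}$.

Suppose that $s$ has exactly $n$ preimages $x_1,\dots,x_n$ in $S$. The Vandermonde matrix $(e(jx_i))_{i,j\le n}$ has a uniformly bounded inverse. Applying these inverses on each fibre defines an isomorphism of $L^p(S)$ onto $\bigoplus L^p(A_j)$. It turns the values $f(x_i)$ into
\[
f_j(s)+\sum_{k>n}c_{jk}(s)f_k(s),\qquad j\le n,
\]
with bounded $c_{jk}$. So the restriction map becomes a triangular matrix of operators. Its diagonal entries are the restrictions $L^p_{\Lambda_j}\to L^p(A_j)$, which are isomorphisms.
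\end{proof}

\subsection{Single intervals}
To treat all $p$ at once we need the following sampling inequality. Its proof is postponed to \S\ref{sec:sampling}.

\begin{lemma}\label{lem:sampling}
Let $0<b<1$ be irrational and let $1<p<\infty$. Then every continuous $\Psi\in L^p(\R)$ with spectrum in an interval of length $b$ satisfies
\[
\sum_{k\in\Z}|\Psi(k)|^p\le C\sum_{k:\,\{kb\}<b}|\Psi(k)|^p,
\]
where $C$ depends only on $b$ and $p$.
\end{lemma}

We transfer it to the circle by the duality of Matei and Meyer \cite{MM}; see also \cite{KL}.

\begin{lemma}\label{lem:arc}
Every arc has a good set.
\end{lemma}

\begin{proof}
Let the arc be $S=[0,b)$. If $b$ is rational, apply Lemma \ref{lem:combine} with $N$ its denominator. Otherwise fix $c\notin\Z+b\Z$ and let $\Lambda=\{n:\{bn+c\}<b\}$. Then (G1) holds with $\nu(n)=\lfloor bn+c\rfloor$.

Let $f=\sum a_ne_n$ be a trigonometric polynomial with spectrum in $\Lambda$. The numbers $\xi_n=\{bn+c\}-c$, $n\in\Lambda$, lie in the open interval $(-c,b-c)$. Take a Schwartz function $\varphi\ne0$ with compact spectrum. For large $R$, Lemma \ref{lem:sampling} applies to
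\[
\Psi(y)=\varphi(y/R)\sum a_ne(\xi_ny),
\]
and $\Psi(k)=\varphi(k/R)f(kb)$. Divide by $R$ and let $R\to\infty$. By equidistribution, $\|f\|_{L^p(\T)}\le C\|f\|_{L^p(S)}$. So the restriction in (G2) is bounded below.

The set $\Z\setminus\Lambda$ has the same form as $\Lambda$, with $1-b$ and $-c$ in place of $b$ and $c$. Hence, with $p'$ the conjugate exponent, a function in $L^{p'}_{\Z\setminus\Lambda}$ which vanishes on the arc $\T\setminus S$ is zero. By duality, the restriction has dense range.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}(a)}
We use the following fact from \cite[Lemma 4 and Claim 3]{KN15}, where the proof of the lemma is credited to Nazarov. If $S\subset\T$ is a union of $L\ge2$ arcs with disjoint closures, then there is an $N$ for which every $A_j$ is, up to finitely many points, a union of at most $L-1$ arcs. By induction on $L$, Lemmas \ref{lem:combine} and \ref{lem:arc} give a good set for every finite union of arcs. Lemma \ref{lem:enum} finishes the proof.\qed

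\subsection{The endpoint}
\begin{lemma}\label{lem:measure}
Let $S$ be a bounded set containing an interval, and let $\Lambda$ be separated and $1$-trigonometric on $S$. Then the distribution $\sum e_{\lambda_n}$ is a locally finite measure.
\end{lemma}

\begin{proof}
Let $T$ be the isomorphism and let $k_R$ be the Fej\'er kernel. Put
\[
k_{R,x}(s)=\sum_n\widehat{k_R}(n)\,e(\lambda_nx)\,e(ns)=T\big(k_R(\cdot+s)\big)(x).
\]
Then $\int_S\|k_{R,x}\|_{L^1(\T)}\,dx\le\|T\|$. By Fatou's lemma, for almost every $x\in S$ the numbers $e(\lambda_nx)$ are the Fourier coefficients of a measure $\mu_x$ on $\T$. The set of $x$ for which $\mu_x$ exists is a group, so by the theorem of Steinhaus it is all of $\R$.

Now $\sum\widehat{k_R}(n)e(\lambda_n(x+y))=T(\mu_y*k_R)(x)$. So the functions $\sum\widehat{k_R}(n)e_{\lambda_n}$ are bounded in $L^1(S+y)$, uniformly in $R$, for each $y$. They are therefore bounded in $L^1$ of every bounded interval, and their limit is a measure.
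\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(b)]
Let $\Phi_N(t)$ count the points of $S$ in $t+\frac1N\Z$. If $\Phi_N=k$ almost everywhere, then $\bigcup_{j=1}^k(N\Z+j)$ works, by inverting a Vandermonde matrix on each coset.

Conversely, let $\Lambda\subset\Z$ be $1$-trigonometric on $S$. By Lemma \ref{lem:measure}, $\1_\Lambda$ is the sequence of Fourier coefficients of a measure on $\T$. Helson's theorem \cite{Hel} says that such a set differs by finitely many points from a periodic set $\Lambda_0$. Say $\Lambda_0$ consists of $k$ residue classes modulo $N$. On each coset $t+\frac1N\Z$, the exponentials with frequencies in $\Lambda_0$ span a space of dimension $k$.

Suppose $\Phi_N<k$ on a set of positive measure. Then there is an infinite-dimensional space of bounded functions with spectrum in $\Lambda_0$ which vanish on $S$. A nonzero one has its spectrum in $\Lambda$. Its Fej\'er means tend to zero in $L^1(S)$ while their coefficients do not, which contradicts the boundedness of $T^{-1}$.

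Suppose $\Phi_N>k$ on a set of positive measure. Then there is an infinite-dimensional space of bounded functions on $S$ orthogonal to $e_\lambda$ for all $\lambda\in\Lambda_0$. A nonzero one is orthogonal to $e_\lambda$ for all $\lambda\in\Lambda$, which contradicts completeness. So $\Phi_N=k$ almost everywhere.
\end{proof}

\section{Infinite unions of intervals}

We now finish the proof of Theorem \ref{thm:dir}. In \S\ref{sec:finite} we saw that (i) implies (ii) and (iii). Each of these implies (iv), by Lemma \ref{lem:measure} and by definition respectively. (Recall that the frequencies of a Riesz basis are separated.) It remains to deduce (i) from (iv). The idea of comparing translates of $S$ at an infinitesimal scale comes from \cite{KNO,OC,Lee,CZ}.

\begin{lemma}\label{lem:glue}
Let $K$ be Dirichlet and let $D\subset\R$ be finite. There are finitely many disjoint bounded open intervals $U_i$ covering $K$, and numbers $a_i$, such that
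\[
x\in U_i,\quad y\in U_j,\quad y-x\in D\qquad\Longrightarrow\qquad y-x=a_j-a_i.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to find a locally constant function $a$ on a neighbourhood of $K$ such that $a(y)-a(x)=y-x$ whenever $y-x\in D$. We use induction on the number of nonzero elements of $D$. If there are none, take $a=0$.

Otherwise apply Lemma \ref{lem:dir} with a nonzero $\tau\in D$. For $x$ at distance less than $\frac\delta5$ from $\delta\Z$, let $\pi(x)\in(-\frac\delta5,\frac\delta5)$ be its residue modulo $\delta$. If $x$ and $y$ are such points and $y-x\in D$, then $\pi(y)-\pi(x)=\pi(y-x)$, since the two sides differ by a multiple of $\delta$ of absolute value less than $\delta$. The set $\pi(K)$ is Dirichlet, and $\pi(D)$ has fewer nonzero elements than $D$. Take $a'$ for these two sets and put $a(x)=x-\pi(x)+a'(\pi(x))$.
\end{proof}

\begin{proof}[Proof that \textup{(iv)} implies \textup{(i)}]
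Let $K=\partial S$, let $\mu=\sum e_\lambda$ and put $c(s)=\mu(\{s\})$. The function $c$ is absolutely summable over bounded sets. For compactly supported $f\in L^2$ and smooth compactly supported $g$ we have
\begin{equation}\label{eq:poisson}
\sum_{\lambda\in\Lambda}\widehat f(\lambda)\overline{\widehat g(\lambda)}=\int\langle f(\cdot-s),g\rangle\,d\mu(s).
\end{equation}
Fix a smooth $\varphi\ge0$ supported in $[-1,1]$ with $\|\varphi\|_2=1$, and put $\varphi_{r,x}=r^{1/2}\varphi(r(\cdot-x))$. By \eqref{eq:poisson},
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\sum_{\lambda\in\Lambda}\widehat{\varphi_{r,x}}(\lambda)\overline{\widehat{\varphi_{r,y}}(\lambda)}=c(y-x).
\end{equation}
So $c$ is positive definite, and there are vectors $v_x$ in a Hilbert space with $\langle v_x,v_y\rangle=c(y-x)$.

Let $G\subset\R$ be any countable group containing the atoms of $\mu$. Call $t$ \emph{generic} if $t+G$ misses $K$; almost every $t$ is generic. Put $X_t=\{x\in G:t+x\in S\}$.

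\medskip\noindent\textbf{A family of Riesz bases.}
We claim that for generic $t$, the vectors $\{v_x\}_{x\in X_t}$ form a Riesz basis of the closed span of $\{v_x\}_{x\in G}$, with the same bounds as $\{e_\lambda\}$ in $L^2(S)$. The two Riesz inequalities follow from \eqref{eq:limit} on applying the frame inequalities of $\{e_\lambda\}$ to finite sums $\sum_{x\in X_t}\alpha_x\varphi_{r,t+x}$.

For completeness, fix $y\in G$. Since $\{e_\lambda\}$ is a Riesz basis, there are $f_r\in L^2(S)$ with $\|f_r\|\le C$ and $\widehat{f_r}=\widehat{\varphi_{r,t+y}}$ on $\Lambda$. Along a subsequence, the limits $\alpha_x=\lim\langle f_r,\varphi_{r,t+x}\rangle$ exist for all $x\in G$. They are square summable by Bessel's inequality, and they vanish outside $X_t$. For $z\in G$, \eqref{eq:poisson} and \eqref{eq:limit} give
\[
c(z-y)=\lim\int\langle f_r,\varphi_{r,t+z-s}\rangle\,d\mu(s).
\]
Only a bounded set of $s$ contributes. Let $\mu'$ be the total variation of the continuous part of $\mu$ on this set. By Cauchy--Schwarz, the continuous part contributes at most
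\[
C\big((\mu'\times\mu')\{(s,s'):|s-s'|\le2/r\}\big)^{1/2},
\]
which tends to zero. By dominated convergence, the atoms contribute $\sum_x\alpha_xc(z-x)$. As $z$ is arbitrary, $v_y=\sum\alpha_xv_x$. This proves the claim.

\medskip\noindent\textbf{Local counting.}
Let $s,s'$ be generic with $|s-s'|\le1$, and write $X=X_s$, $X'=X_{s'}$. Let $V:\ell^2(X)\to\ell^2(X')$ be the change of basis. It is the inverse of the Gram matrix of $X'$ times the mixed Gram matrix of $X$ and $X'$. Both Gram matrices are approximated in norm by truncating $c$ to a finite set, and the inverse is approximated by a partial sum of the Neumann series.

Hence there is a finite symmetric set $D$, independent of $G$, $s$ and $s'$, with the following property. Each of $V$ and $V^{-1}$ is within $\frac12$ in norm of a matrix whose $(x,y)$ entry vanishes unless $y-x\in D$.

Let $\Delta$ be the symmetric difference of $X$ and $X'$. Suppose that $P\subset G$ is finite, and that no point of $\Delta\cap P$ differs from a point of $\Delta\setminus P$ by an element of $D$. We claim that
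\begin{equation}\label{eq:count}
|X\cap P|=|X'\cap P|.
\end{equation}
Since $V$ fixes the unit vectors indexed by $X\cap X'$, its block $V_1:\ell^2(X\setminus X')\to\ell^2(X'\setminus X)$ is inverted by the corresponding block $V_2$ of $V^{-1}$. Let $\Pi$ denote multiplication by $\1_P$. On $\ell^2(X\setminus X')$,
\[
\Pi=(\Pi V_2\Pi)(\Pi V_1\Pi)+\Pi V_2(1-\Pi)V_1\Pi,
\]
and the last term has norm at most $\frac14$. So $\Pi V_1\Pi$ is injective on $\ell^2((X\setminus X')\cap P)$, which gives $|X\cap P|\le|X'\cap P|$. By symmetry we get \eqref{eq:count}.

\medskip\noindent\textbf{Cutting.}
Apply Lemma \ref{lem:glue} to $K$ and $D$, and choose $G$ to contain the $a_i$. Put $W_i=(S\cap U_i)-a_i$ and $\chi=\sum\1_{W_i}$. Let $s<s'$ be generic, with $s'-s$ less than both $1$ and $\dist(K,\R\setminus\bigcup U_i)$. Assume that $[s,s']$ contains no endpoint of any $U_i-a_i$.

Take $P=\{a_i:s+a_i\in U_i\}$, so that $\chi(s)=|X\cap P|$ and $\chi(s')=|X'\cap P|$. If $y\in\Delta$ then $[s,s']+y$ meets $K$, so $s+y\in U_j$ for some $j$. If in addition $y$ differs from a point of $P$ by an element of $D$, then Lemma \ref{lem:glue} gives $y=a_j\in P$. Thus \eqref{eq:count} applies, and $\chi(s)=\chi(s')$. It follows that $\chi$ agrees almost everywhere with a step function having finitely many steps.

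Let $W_{i,r}$ consist of the points of $W_i$ which lie in exactly $r-1$ of $W_1,\dots,W_{i-1}$. For each $r$, these sets partition $\{\chi\ge r\}$, which is a finite union of intervals up to measure zero. The set $S\setminus\bigcup U_i$ is also a finite union of intervals. So we have rearranged $S$ into finitely many intervals, and after finitely many more cuts we can lay them end to end. The boundaries of all the pieces lie in finitely many translates of $K\cup\{0\}$, which form a Dirichlet set.
\end{proof}

\section{Proof of Lemma \ref{lem:sampling}}\label{sec:sampling}

We combine the averaging idea of Avdonin \cite{Avd} with the following theorem of Lyubarskii and Seip \cite{LS}. Let $\{x_m\}$ be a separated sequence of nonzero real numbers. Suppose that
\[
\Gamma(z)=\lim_{R\to\infty}\prod_{|x_m|<R}\Big(1-\frac z{x_m}\Big)
\]
is an entire function of exponential type $\pi$, and put $w(x)=|\Gamma(x)|/\dist(x,\{x_m\})$. If $w^p$ is a Muckenhoupt $A_p$ weight, then $\int|\Psi|^p\le C\sum|\Psi(x_m)|^p$ for all continuous $\Psi\in L^p(\R)$ with spectrum in $[-\frac12,\frac12]$.

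The integers $k$ with $\{kb\}<b$ are the numbers $\lceil m/b\rceil$, $m\in\Z$. Also $\sum_{k\in\Z}|\Psi(k)|^p\le C\int|\Psi|^p$ by the Plancherel--P\'olya inequality. So, after a modulation and an affine change of variable, it suffices to verify the hypotheses above for
\[
x_m=b\lceil m/b\rceil-\frac b2=m+d_m,\qquad d_m=b\Big(\Big\{-\frac mb\Big\}-\frac12\Big).
\]
Since $|d_m|\le\frac b2<\frac12$, the sequence is separated, and $\Gamma$ exists and has type $\pi$.

Put $\kappa(j)=1/j$ for $j\ne0$ and $\kappa(0)=0$. Let $n$ be the integer nearest to $x$, and compare the product for $\Gamma(x)$ with that for $\sin\pi x$. The three factors $(x_m-x)/(m-x)$ with $|m-n|\le1$, multiplied by $\sin\pi x$, are comparable in modulus to $\dist(x,\{x_m\})$. In the other factors use $\log(1+u)=u+O(u^2)$. This gives
\begin{equation}\label{eq:logw}
\log w(x)=\sum_md_m\big(\kappa(m-n)-\kappa(m)\big)+O(1).
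\end{equation}

Fix $\eta>0$. Since $1/b$ is irrational, for large $L$ the averages $d_m'=\frac1L\sum_{l=0}^{L-1}d_{m+l}$ satisfy $\sup_m|d'_m|\le\eta$. Moreover, $d_m-d_m'=\gamma_{m+1}-\gamma_m$ for a bounded sequence $\gamma$. As $\kappa$ has bounded variation, summation by parts shows that $d-d'$ contributes a bounded amount to \eqref{eq:logw}.

The contribution of $d'$ is, up to a bounded error, a constant multiple of the Hilbert transform of a step function bounded by $\eta$. Thus $\log w$ is the sum of a bounded function and a function of BMO norm at most $C\eta$, with $C$ absolute. Taking $\eta$ small in terms of $p$, the John--Nirenberg inequality gives $w^p\in A_p$.\qed

\end{document}
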